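\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[french,english]{babel}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\opa}{\overline\partial}
\newcommand{\bZ}{\overline Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}

\title{$CR$ vector bundles over compact Lorentzian\\ $CR$ manifolds of dimension seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brinkschulte and Hill found nowhere trivializable $CR$ line bundles over every compact Lorentzian $CR$ hypersurface of $CR$ dimension $n\neq3$, and conjectured the same for $n=3$. We disprove the conjecture with an example over which every $CR$ vector bundle, of any rank, is locally trivializable. We also prove the conjecture for manifolds that embed in projective space, or as hypersurfaces in compact K\"ahler manifolds.
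\end{abstract}

\begin{otherlanguage}{french}
\begin{abstract}
Nous r\'efutons une conjecture de Brinkschulte et Hill en construisant une hypersurface $CR$ lorentzienne compacte de dimension sept sur laquelle tout fibr\'e vectoriel $CR$ est localement trivial. Nous d\'emontrons cette conjecture dans les cas projectif et k\"ahl\'erien.
\end{abstract}
\end{otherlanguage}

\section{Introduction}

Over a complex manifold, an integrable $\opa$-operator on a vector bundle always admits local holomorphic frames. Over a $CR$ manifold this can fail at every point. Let us say that a $CR$ manifold $M$ has \emph{property} (N) if the trivial $CR$ line bundle is the limit, as $a\to0$, of differentiably trivial $CR$ line bundles $L_a$, $a>0$, none of which is $CR$ trivializable over any nonempty open set.

Brinkschulte and Hill \cite{BH} proved that every compact Lorentzian $CR$ hypersurface of $CR$ dimension $n\ne3$ has property (N). They conjectured that this remains true for $n=3$, and pointed out that it was unknown whether $H^{0,2}(M)$ must be Hausdorff in that case. Both questions have a negative answer, and the first remains negative if bundles of higher rank are allowed.

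\begin{theorem}\label{main}
There is a compact connected real analytic Lorentzian $CR$ hypersurface $M$ of $CR$ dimension $3$ over which every smooth $CR$ vector bundle, of any rank and any topological type, is locally $CR$ trivializable. Moreover $\dim H^{0,1}(M)=3$, and $H^{0,2}(M)$ is not Hausdorff.
\end{theorem}

So property (N) holds for all compact Lorentzian hypersurfaces of $CR$ dimension $n$ if and only if $n\neq3$.

The example belongs to a family in which we can locate the obstruction exactly. For $\tau\in\T=\R^2/\Z^2$, let $G_\tau$ be the closure of the subgroup generated by $\tau$.

\begin{theorem}\label{family}
There are compact connected real analytic Lorentzian $CR$ hypersurfaces $M_\tau$, $\tau\in\T$, of $CR$ dimension $3$, all covered by the same $CR$ manifold, and closed subsets $\Sigma_\tau\subset M_\tau$, with the following properties.
\begin{enumerate}
\item[(i)] $\Sigma_\tau$ is all of $M_\tau$, a union of two disjoint real hypersurfaces, or empty, according as $\dim G_\tau=0$, $1$ or $2$.
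\item[(ii)] Every $CR$ vector bundle over $M_\tau$ is $CR$ trivializable near every point outside $\Sigma_\tau$.
\item[(iii)] There are differentiably trivial $CR$ line bundles $L_a$, $a>0$, tending to the trivial one as $a\to0$, which are not $CR$ trivializable near any point of $\Sigma_\tau$.
\item[(iv)] $H^{0,2}(M_\tau)$ is Hausdorff if and only if $\tau=0$.
\end{enumerate}
In particular, $M_\tau$ has property {\rm(N)} if and only if $\tau$ has finite order.
\end{theorem}

In the positive direction, the theorem of \cite{BH} does extend to $n=3$ under natural embedding hypotheses.

\begin{theorem}\label{positive}
Let $M$ be a compact connected Lorentzian $CR$ hypersurface of $CR$ dimension $3$. Then $H^{0,2}(M)$ is Hausdorff, and $M$ has property {\rm(N)}, in each of the following cases:
\begin{enumerate}
\item[(a)] $M$ is the smooth boundary of a compact complex manifold $\overline\Omega$, and the Levi form of $\pa\Omega$ has two positive eigenvalues;
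\item[(b)] $M$ is a real hypersurface in a compact K\"ahler manifold;
\item[(c)] $M$ has a smooth $CR$ embedding into some $\C\mathbb P^N$.
\end{enumerate}
\end{theorem}

The manifolds $M_\tau$ fiber over an abelian surface. The fibers are strictly pseudoconvex $3$-tori of the kind used by Barrett \cite{Ba} to obtain $CR$ manifolds without nonconstant $CR$ functions; see also Ho and Takeuchi \cite{HT}. Twisting them over the surface transfers Barrett's monodromy obstruction from functions to $(0,1)$-forms. This already disproves the conjecture, by the short Proposition \ref{H1}.

Higher rank requires a nonlinear argument. We put the bundle in a Coulomb gauge and extend it to one side of $M_\tau$ by an estimate of Agmon type. We then continue it as a sheaf by a theorem of Siu \cite{Si}, in the manner of Bochner's tube theorem. This forces the bundle to be invariant under $\tau$, and the invariance yields local frames. For comparison, Webster \cite{W} proved local triviality over strictly pseudoconvex hypersurfaces of real dimension at least $7$ by a local argument. In our case the reason is global.

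\section{Definitions}

We use the terminology of \cite{BH}. A $CR$ manifold of type $(n,1)$ is a \emph{Lorentzian hypersurface} if its Levi form has, up to sign, one negative and $n-1$ positive eigenvalues. The groups $H^{0,q}(M)$ are formed with smooth forms and carry the quotient topology.

A \emph{$CR$ vector bundle} is a smooth complex vector bundle with a flat partial connection along $T^{0,1}M$. It is \emph{$CR$ trivializable} over an open set if it has a frame there which is annihilated by the partial connection. Over a complex manifold such frames always exist locally, by the Koszul--Malgrange theorem.

A $\opa_M$-closed $(0,1)$-form $\omega$ defines line bundles
\begin{equation}\label{La}
L_a=(M\times\C,\ \opa_M+a\omega),\qquad a>0 .
\end{equation}
Taking the logarithm of a frame shows that $L_a$ is trivializable near a point if and only if $\omega$ is exact near it. By \cite[Theorems 3.2 and 4.1]{BH}, a compact Lorentzian hypersurface with Hausdorff $H^{0,2}$ has property (N).

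All analytic sheaves below are coherent. If $\cF$ and $\cF'$ are reflexive, so is $\mathcal Hom(\cF,\cF')$. A reflexive sheaf is locally the kernel of a morphism of free sheaves. Its sections therefore obey the identity theorem and the Hartogs continuity principle. We need the following case of the main theorem of \cite{Si}.

\begin{theorem}[Siu]\label{siu}
Let $U\subset\C^2$ be a domain, $\Delta\subset\C^2$ a bidisc, and $\Delta_0\subset\Delta$ a closed concentric bidisc. Let $\cF$ be a reflexive sheaf on $U\times(\Delta\setminus\Delta_0)$ which extends coherently over $U'\times\Delta$ for some nonempty open $U'\subset U$. Then $\cF$ extends to a reflexive sheaf on $U\times\Delta$.
\end{theorem}

Siu assumes that $\cF$ equals its absolute gap sheaf $\cF^{[2]}$. This holds for reflexive sheaves in dimension four, and the extension may be replaced by its double dual.

\section{Construction of the $CR$ manifolds}

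Let $h=(h_1,h_2)$, where
$$h_1(z,a)=z_1\bar a_1-z_2\bar a_2,\qquad h_2(z,a)=z_1\bar a_2+z_2\bar a_1\qquad(z,a\in\C^2).$$
On $\C^2_z\times\C^2_w$ use the coordinates $(z,x,s)$ given by $w=x+i(s+h(z,z))$, with $x,s\in\R^2$. The biholomorphisms
$$(z,w)\mapsto\big(z+a,\ w+c+2ih(z,a)+ih(a,a)\big),\qquad a\in\C^2,\ c\in\R^2,$$
form a group $N$ which preserves $s$ and is simply transitive on each level set of $s$. Those with $a\in\Z[i]^2$ and $c\in\Z^2$ form a cocompact lattice $\Gamma$. So
$$X=\Gamma\backslash\C^4=P\times\R^2_s,$$
where $P$ is a compact connected $6$-manifold. The torus $\T$ acts by translation in $x$. The $(0,1)$ vector fields on $X$ are spanned by the $N$-invariant fields
$$\bZ_j=\pa_{\bar z_j}-i\,\pa_{\bar z_j}h(z,z)\cdot\pa_x\quad(j=1,2),\qquad \pa_{s_k}-i\pa_{x_k}\quad(k=1,2).$$

Let $\varrho=|s-s_0|^2-r^2$ with $r>0$. On $\{\varrho=0\}$, the Levi form of $\varrho$ is the direct sum of a positive form in the $w$-direction and of $-2(s-s_0)\cdot h$ on the span of $Z_1,Z_2$. Hence
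\begin{equation}\label{levi}
\text{the Levi form of $\varrho$ has two positive eigenvalues and one negative one.}
\end{equation}

Put $\gamma(t)=(\cos t,\sin t)$, and give $\widetilde M=P\times\R_t$ the $CR$ structure induced by the immersion $s=\gamma(t)$. It is Lorentzian by \eqref{levi}. The bundle $T^{0,1}\widetilde M$ is spanned by the commuting fields $\bZ_1$, $\bZ_2$ and
$$\bZ_3=\pa_t-i\gamma'(t)\cdot\pa_x .$$
These fields are preserved by $\sigma_\tau(y,t)=(y+\tau,t+2\pi)$. With $\mathfrak g_\tau\subset\R^2$ the Lie algebra of $G_\tau$, we define
$$M_\tau=\widetilde M/\langle\sigma_\tau\rangle,\qquad \Sigma_\tau=\{(y,t)\in M_\tau:\gamma(t)\perp\mathfrak g_\tau\}.$$
Statement (i) of Theorem \ref{family} is now clear.

We write $M=M_\tau$. A $(0,1)$-form $a$ is identified with the triple $a_j=a(\bZ_j)$; the dual frame is $d\bar z_1,d\bar z_2,dt$. Put
$$\cD a=\Big((\bZ_ja_l-\bZ_la_j)_{j<l},\ \sum_{j=1}^3Z_ja_j\Big).$$
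The $L^2$ norm $\|\cdot\|$ is taken with Lebesgue measure in $(z,x,t)$. Then $Z_j^*=-\bZ_j$, and $\cD a=(\opa_Ma,-\opa_M^*a)$.

Every function has a Fourier series $f=\sum f_\xi$, $\xi\in2\pi\Z^2$, where $f_\xi$ has \emph{frequency} $\xi$, that is, $\pa_xf_\xi=i\xi f_\xi$. Set
$$\phi_\xi(t)=|\xi|+\xi\cdot\gamma(t)\geq0,\qquad\text{so that}\qquad\phi_{\xi+\eta}\le\phi_\xi+\phi_\eta .$$
Given $\xi\neq0$, choose coordinates $\zeta$, obtained from $z$ by a real rotation, with $\xi\cdot h(z,z)=|\xi|(|\zeta_1|^2-|\zeta_2|^2)$. Let $Z'_1,Z_2'$ be the rotated frame. On functions of frequency $\xi$,
\begin{equation}\label{model}
\begin{aligned}
\bZ'_1&=\pa_{\bar\zeta_1}+|\xi|\zeta_1,& \bZ'_2&=\pa_{\bar\zeta_2}-|\xi|\zeta_2,& \bZ_3&=\pa_t+\phi_\xi',\\
Z'_1&=\pa_{\zeta_1}-|\xi|\bar\zeta_1,& Z'_2&=\pa_{\zeta_2}+|\xi|\bar\zeta_2,& Z_3&=\pa_t-\phi_\xi'.
\end{aligned}
\end{equation}
Thus $[Z_1',\bZ_1']=2|\xi|=-[Z_2',\bZ_2']$. Integration by parts, on $P$ or on $M$, gives
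\begin{equation}\label{gap}
\sum_{j=1}^2\|\bZ_ju\|^2=\sum_{j=1}^2\|Z_ju\|^2\ \ge\ 2\sum_\xi|\xi|\,\|u_\xi\|^2 .
\end{equation}
This is a $\frac12$-subelliptic estimate on $P$. Commuting derivatives and interpolating, we obtain for vector valued $u$
\begin{equation}\label{slice}
\|u\|_{H^k(P)}\le C_k\Big(\sum_{j=1}^2\|(\bZ_j-B_j)u\|_{H^k(P)}+\|u\|_{L^2(P)}\Big),
\end{equation}
uniformly for matrices $B_j$ in a bounded subset of $C^\infty(P)$.

\section{Construction of cohomology classes}

\begin{proposition}\label{H1}
If $e^{i\xi\cdot\tau}\ne1$, every closed $(0,1)$-form of frequency $\xi$ on $M_\tau$ is exact. If $G_\tau=\T$, the classes of $d\bar z_1,d\bar z_2,dt$ form a basis of $H^{0,1}(M_\tau)$. In particular, every closed $(0,1)$-form is then locally exact.
\end{proposition}

\begin{proof}
A function of frequency $\xi$ on $M_\tau$ lifts to one with $f(y,t+2\pi)=e^{-i\xi\cdot\tau}f(y,t)$. If $e^{i\xi\cdot\tau}\ne1$, then $\bZ_3=e^{-\phi_\xi}\pa_te^{\phi_\xi}$ is bijective on such functions. For closed $\omega$ of frequency $\xi$, put $u=\bZ_3^{-1}\omega_3$. Then $\bZ_3(\bZ_ju-\omega_j)=0$, and hence $\opa_Mu=\omega$.

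If $G_\tau=\T$, this applies to every component $\omega_\xi$, $\xi\neq0$, of a closed form. The primitives $u_\xi$ satisfy $\|u_\xi\|\le\|\omega_\xi\|$ by \eqref{gap}. Estimate \eqref{slice} controls their derivatives along $P$, and the third equation controls those in $t$. So $\sum u_\xi$ converges in $C^\infty$. In frequency zero we have the elliptic complex defined by $\pa_{\bar z_1},\pa_{\bar z_2},\pa_t$ on a real $5$-torus. By Fourier series, its cohomology consists of the forms with constant coefficients.
\end{proof}

For $\xi\ne0$ consider the Poincar\'e series
\begin{equation}\label{theta}
\theta^\xi=\sum_{g\in\Gamma/\Z^2}g^*\Big(e^{i\xi\cdot x-\phi_\xi(t)-|\xi||z|^2}\,d\bar\zeta_2\Big).
\end{equation}
It is a form of frequency $\xi$ on $\widetilde M$, and $\cD\theta^\xi=0$ by \eqref{model}. Its derivatives of each order are bounded by a power of $|\xi|$ times $e^{-\phi_\xi}$. For $|z|\le\frac14$ it differs from its first term by $O(e^{-c|\xi|})$, with $c>0$. We may center this construction at any point of $P$. Indeed, changing coordinates by an element of $N$ conjugates $\Gamma$, and changes neither its center nor its action on $z$.

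The next proof uses test forms as in \cite{AFN} and the category argument of \cite{BH}.

\begin{proposition}\label{nonexact}
There is a closed $(0,1)$-form on $M_\tau$ which is not exact near any point of $\Sigma_\tau$.
\end{proposition}

\begin{proof}
The frequencies with $e^{i\xi\cdot\tau}=1$ form a lattice in $\mathfrak g_\tau^\perp$. So the points $(y_0,t_0)$ with $\gamma(t_0)=-\xi_0/|\xi_0|$, for some $\xi_0\neq0$ in this lattice, are dense in $\Sigma_\tau$. By Baire's theorem it suffices to show that, for any neighborhood $U$ of such a point, the forms exact on $U$ are meager in the Fr\'echet space of closed forms.

Suppose not. By the open mapping theorem, every closed $\omega$ has a primitive $u$ on $U$ with $|u|\le C\|\omega\|_{C^l}$ on a fixed compact neighborhood of the point. Center the coordinates at $y_0$. Take $\omega=\theta^\xi$ with $\xi=\nu\xi_0$, $\nu\to\infty$; this form descends to $M_\tau$. Put $\lambda=|\xi|$. On the slice $t=t_0$, where $\phi_\xi=0$, consider
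$$\Theta=\exp\Big(-i\xi\cdot x-\lambda|z|^2-\lambda\sum_{k=1}^2\big(x_k+ih_k(z,z)\big)^2\Big).$$
Then $\bZ_2'\Theta=0$. Since $|h(z,z)|\le|z|^2$, we have $|\Theta|\le e^{-\lambda(|z|^2+|x|^2)/2}$ for $|z|\le\frac14$. For a cutoff $\chi$ with small support, equal to $1$ near the origin,
$$\int\chi\,\theta^\xi(\bZ_2')\,\Theta=-\int u\,(\bZ_2'\chi)\,\Theta .$$
The right side is exponentially small in $\lambda$. Rescaling $(z,x)$ by $\lambda^{-1/2}$ shows that $\lambda^3$ times the left side tends to $\int e^{-2|z|^2-|x|^2}>0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{nonH}
If $\tau\neq0$, then $H^{0,2}(M_\tau)$ is not Hausdorff.
\end{proposition}

\begin{proof}
Choose $\xi_0$ with $e^{i\xi_0\cdot\tau}\ne1$. Let $\xi$ run through the infinitely many positive multiples of $\xi_0$ with the same property. Let $\phi_{\xi_0}(t_0)=0$, and let $\chi(t)$ be supported in $|t-t_0|<1$ and equal to $1$ near $t_0$. Then $f=\chi\theta^\xi$ defines a form on $M_\tau$. Its norm is at least a negative power of $|\xi|$, while $\opa_Mf$ is exponentially small in every $C^l$.

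Since $f$ has no $dt$ component, $\opa_M^*f=0$. By Proposition \ref{H1}, $f$ is therefore orthogonal to all closed forms. So every solution of $\opa_Mu=\opa_Mf$ has $\|u\|\ge\|f\|$. If $\opa_M$ had closed range, the open mapping theorem would give an exponentially small solution.
\end{proof}

\section{Construction of a one-sided extension}

Give $\widetilde X=\widetilde M\times(-\infty,1)_\rho$ the complex structure induced by $s=(1-\rho)\gamma(t)$. It contains $\widetilde M$ as $\{\rho=0\}$. Its $(0,1)$ fields are spanned by the commuting fields $\bZ_1$, $\bZ_2$ and
$$\bZ_3=\pa_t-i(1-\rho)\gamma'\cdot\pa_x,\qquad \bZ_4=\pa_\rho+i\gamma\cdot\pa_x .$$
The torus $\T$ and the maps $\sigma_\tau$ act holomorphically on $\widetilde X$.

\begin{theorem}\label{collar}
Let $E$ be a $CR$ vector bundle over $M_\tau$. For some $\delta>0$, its pull-back to $\widetilde M$ extends to a $\sigma_\tau$-equivariant bundle $F$ over $\{0\le\rho\le\delta\}$ with an integrable $\opa$-operator which is smooth up to the boundary.
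\end{theorem}

We need a weighted estimate and a choice of gauge.

\begin{lemma}\label{agmon}
Let $a$ be a $(0,1)$-form of frequency $\xi\neq0$ on $M$. Let $\psi(t)$ be Lipschitz and $2\pi$-periodic, with $0\le\psi\le\phi_\xi/2$ and $|\psi'|\le|\phi_\xi'|/2$. Then
$$\|e^\psi a\|\le2|\xi|^{-1/2}\|e^\psi\cD a\|+4\|a\| .$$
\end{lemma}

\begin{proof}
Write $\phi=\phi_\xi$ and $b=e^\psi a$. For $j=1,2$ the fields $Z_j$ and $\bZ_3$ commute, so $(\bZ_3b_j,\bZ_jb_3)=(Z_jb_j,Z_3b_3)$. These cross terms cancel in $\|\cD b\|^2$. Using \eqref{model} and \eqref{gap},
\begin{align*}
\|\cD b\|^2&\ge\sum_{j=1}^2\big(\|\bZ_3b_j\|^2+\|\bZ_jb_3\|^2\big)+\|Z_3b_3\|^2\\
&\ge\int(\phi'^2-\phi'')(|b_1|^2+|b_2|^2)+\int(\phi'^2+\phi''+2|\xi|)|b_3|^2 .
\end{align*}
Now $\phi''=|\xi|-\phi\geq-|\xi|$ and $\phi'^2=\phi(2|\xi|-\phi)$. So $\frac12\phi'^2-\phi''$ is a concave function of $\phi\in[0,2|\xi|]$. It equals $-|\xi|$ at $\phi=0$, and $|\xi|$ at $\phi=2$ and at $\phi=2|\xi|$. Consequently
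$$\|\cD b\|^2\ge\int\big(\tfrac12\phi'^2+|\xi|\big)|b|^2-2|\xi|\int_{\phi<2}|b|^2 .$$
On the other hand, $\|\cD b\|^2\le2\|e^\psi\cD a\|^2+2\|\psi'b\|^2$. Since $2\psi'^2\le\frac12\phi'^2$, and $\psi\le1$ where $\phi<2$, we obtain
$$|\xi|\,\|b\|^2\le2\|e^\psi\cD a\|^2+2e^2|\xi|\,\|a\|^2 .\qedhere$$
\end{proof}

As a smooth bundle, $E$ is the image of a matrix valued projection $p$ on $M$. We may take $p$ real analytic, by approximating it and passing to a spectral projection. The $CR$ structure of $E$ is given by commuting operators
$$D_j=p\bZ_j+A_j,\qquad A_j=pA_jp\qquad(j=1,2,3),$$
with smooth matrices $A_j$. Their commutativity is the equation
\begin{equation}\label{MC}
p\big(\bZ_jA_l-\bZ_lA_j+[A_j,A_l]+[\bZ_jp,\bZ_lp]\big)p=0 .
\end{equation}

\begin{lemma}\label{gauge}
After a smooth automorphism of the underlying bundle, $\cD A=q(A)$, where $q$ is a polynomial of degree at most two in the entries of $A$, with real analytic coefficients.
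\end{lemma}

\begin{proof}
For every vector field $V$ we have $VA_j=p(VA_j)p+(Vp)A_j+A_j(Vp)$. In view of \eqref{MC}, it suffices to make $\sum_jp(Z_jA_j)p$ real analytic.

Let $S^k$ be the Folland--Stein space of functions with $k$ derivatives in $L^2$ along the fields $Z_j,\bZ_j$. Fix $k$ so large that $S^k$ is a Banach algebra. The Levi form has eigenvalues of both signs, so condition $Y(0)$ holds. Hence $\Box=\sum Z_j\bZ_j$ is Fredholm from $S^{k+2}$ to $S^k$, and gains two derivatives in this scale \cite{FS,RS}.

For small $u=pup$ in $S^{k+2}$, the automorphism $p+u$ of $E$ changes $A_j$ into
$$A_j^u=A_j+(p+u)^{-1}\big(p(\bZ_ju)p+[A_j,u]\big).$$
The map $\Psi(u)=\sum p(Z_jA_j^u)p$ is smooth with values in $S^k(\operatorname{End}E)$. Its derivative at $0$ is $u\mapsto p(\Box u)p$ plus a compact operator. It is therefore Fredholm, since $\Box$ commutes with $u\mapsto pup$ modulo compact operators.

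Real analytic sections are dense, so the range of this derivative has a finite dimensional complement $\mathcal V$ consisting of such sections. The map $(u,v)\mapsto\Psi(u)-v$, $v\in\mathcal V$, is a submersion at $0$. Its image contains an open set, and hence a real analytic section. Thus $\Psi(u)$ is real analytic for some small $u$. This equation expresses $\Box u$ smoothly in terms of $u$, $Z_ju$ and $\bZ_ju$. So $u\in S^{k+3}$, and by induction $u$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{collar}]
Take $A$ as in Lemma \ref{gauge}. Let $V^I$ denote products of the $\T$-invariant fields $\operatorname{Re}Z_j$, $\operatorname{Im}Z_j$, $\pa_{x_j}$ $(j=1,2)$ and $\pa_t$. For $0<\delta\le\frac12$ and $L\ge0$ put
$$\psi_\xi=\min(\delta\phi_\xi,L),\qquad [f]_{\xi,L}=\sum_{|I|\le10}\|e^{\psi_\xi}V^If_\xi\|,\qquad [f]_L=\sum_\xi[f]_{\xi,L}.$$
Apply Sobolev's inequality on $P$, and then in $t$, using $|\psi_\xi'|\le|\xi|$ and $\pa_xf_\xi=i\xi f_\xi$. This gives
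\begin{equation}\label{sob}
\sup e^{\psi_\xi}|f_\xi|\le C\sum_{|I|\le5}\|e^{\psi_\xi}V^If_\xi\|,
\end{equation}
with $C$ independent of $\xi,\delta,L$. Since $\psi_{\xi+\eta}\le\psi_\xi+\psi_\eta$, the Leibniz rule and \eqref{sob} give $[fg]_L\le C[f]_L[g]_L$. The Fourier components of the coefficients of $q$ decay exponentially. So, with $m(L)=[A]_L$, we have $[q(A)]_L\le C(1+m(L))^2$, uniformly in $L$ and in all sufficiently small $\delta$.

Let $R$ be large and $\delta\le1/(2R)$. If $|\xi|<R$, then $\psi_\xi\le1$ and $[A]_{\xi,L}\le4[A]_{\xi,0}$. If $|\xi|\ge R$, apply Lemma \ref{agmon} to the entries of $V^IA_\xi$. The commutator $[\cD,V^I]$ is $\T$-invariant and has order at most $|I|$. Therefore
$$[A]_{\xi,L}\le4[A]_{\xi,0}+CR^{-1/2}\big([q(A)]_{\xi,L}+[A]_{\xi,L}\big).$$
Summing over $\xi$,
$$m(L)\le4m(0)+C_1R^{-1/2}(1+m(L))^2,$$
where $C_1$ and $m(0)$ do not depend on $R,\delta,L$. Choose $R$ with $C_1R^{-1/2}(2+4m(0))^2<1$. Then $m(L)$ never equals $4m(0)+1$. But $m$ is finite and continuous, because $m(L)\le m(L')\le e^{L'-L}m(L)$ for $L\le L'$. So $m$ is bounded. Letting $L\to\infty$, we find that $\|e^{\delta\phi_\xi}A_\xi\|$ is bounded in $\xi$.

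Integration by parts now gives
$$\|e^{\delta\phi_\xi/2}V^IA_\xi\|^2\le C_I(1+|\xi|)^{|I|}\,\|e^{\delta\phi_\xi}A_\xi\|\,\|A_\xi\|_{H^{2|I|}},$$
which is rapidly decreasing in $\xi$. Decrease $\delta$ and use \eqref{sob}. Then the entries of $p$ and $A$ belong to the algebra of functions $f$ for which $\sup e^{\delta\phi_\xi}|V^If_\xi|$ is rapidly decreasing for every $I$. For such $f$, the series
$$\hat f=\sum_\xi e^{\rho\,\xi\cdot\gamma(t)}f_\xi$$
converges with all derivatives for $0\le\rho\le\delta$, since $\rho\,\xi\cdot\gamma\le\delta\phi_\xi$. Termwise computation gives
$$\widehat{fg}=\hat f\hat g,\qquad \bZ_j\hat f=\widehat{\bZ_jf}\quad(j\le3),\qquad \bZ_4\hat f=0 .$$
So $\hat p$ is idempotent, and $\hat p,\hat A_1,\hat A_2,\hat A_3$, together with $\hat A_4=0$, satisfy \eqref{MC} for $1\le j,l\le4$. We take $F=\operatorname{im}\hat p$, with the operators $D_j=\hat p\bZ_j+\hat A_j$.
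\end{proof}

\section{Construction of a $CR$ symmetry}

We keep the bundle $F$ of Theorem \ref{collar}. We first show that it is invariant under $\tau$.

\begin{lemma}\label{cross}
Let $S=\{\varrho=0\}$ be a smooth real hypersurface satisfying \eqref{levi} in a complex $4$-manifold.
\begin{enumerate}
\item[(a)] If a reflexive sheaf is defined near $S$, its sections on either side extend locally, and uniquely, across $S$.
\item[(b)] Let $\cF$ be reflexive on $\{\varrho>0\}$, and let $K\subset S$ be compact. On some neighborhood of $K$ there is a reflexive sheaf which is isomorphic to $\cF$ where $\varrho>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the Hartogs--Levi extension theorem, as the Levi form has eigenvalues of both signs. For (b), choose coordinates $(u,v)\in\C^2\times\C^2$ at a point of $S$ in which
$$\varrho=\operatorname{Re}u_1+|v|^2+O(|u|^2+|u||v|+|v|^3).$$
Take small bidiscs $\Delta_0\subset\Delta$ in the $v$-plane, and then a much smaller ball $U$ about $u=0$. The functions $\varrho(u,\cdot)$ are strictly convex. Moreover $\varrho>0$ on $U\times(\Delta\setminus\Delta_0)$, and on $U'\times\Delta$ for a small ball $U'\subset U$ centered on the positive $\operatorname{Re}u_1$-axis.

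Theorem \ref{siu} gives a reflexive sheaf $\cF'$ on $U\times\Delta$ with an isomorphism to $\cF$ over $U\times(\Delta\setminus\Delta_0)$. This isomorphism and its inverse are sections of reflexive sheaves defined where $\varrho>0$. They extend to all of $(U\times\Delta)\cap\{\varrho>0\}$ by the continuity principle, applied along the strictly convex level sets of $\varrho(u,\cdot)$.

By (a), any two such local extensions are identified near $S$ by a unique isomorphism compatible with their identifications with $\cF$. Uniqueness gives the cocycle condition, so the local extensions glue near $K$.
\end{proof}

Let $\mathcal H$ be a reflexive sheaf over part of $X$, and let $B'\subset B$ be discs in the $s$-plane such that $\mathcal H$ is defined on $P\times B$. Enlarge $B'$ continuously through discs until it fills $B$. By \eqref{levi}, Lemma \ref{cross}(a) and the compactness of $P$, each section over $P\times B'$ extends uniquely to $P\times B$. Thus the direct image of $\mathcal H$ in the $s$-plane is a locally constant sheaf. The monodromy theorem gives the following principle.

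\medskip\noindent
$(*)$ \emph{Let $B$ be a simply connected domain in the $(t,\rho)$-plane, and $B'\subset B$ a nonempty subdomain. If two reflexive sheaves are defined on $P\times B\subset\widetilde X$, every isomorphism between them over $P\times B'$ extends uniquely to an isomorphism over $P\times B$.}

\begin{proposition}\label{invariant}
The holomorphic bundles $\tau^*F$ and $F$ are isomorphic over $\{0<\rho<\delta\}$.
\end{proposition}

\begin{proof}
Consider $\sigma_\tau$-equivariant reflexive extensions of $F$ to the sets $\{0<\rho<c\}$, $c\le1$. By $(*)$, any two are uniquely isomorphic on their common domain, compatibly with their identifications with $F$. By uniqueness the isomorphism is equivariant. So there is an extension $\cF$ with maximal $c$.

If $c<1$, the hypersurface $\{\rho=c\}$ is compact in $\widetilde X/\langle\sigma_\tau\rangle$, and $\cF$ is given on the side $|s|>1-c$. Lemma \ref{cross}(b) then extends $\cF$ further. Hence $c=1$.

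The part of $\widetilde X$ where $|t|<\pi$ and $0<\rho<1$ is the product of $P$ with the unit disc slit along the negative axis. So, near $P\times\{0\}\subset X$, we may regard $\cF$ as defined where $|s+(1,0)|>1$. Lemma \ref{cross}(b), with $K=P\times\{0\}$, gives a reflexive sheaf $\cF'$ on $P\times\{|s|<\varepsilon\}$ which is isomorphic to $\cF$ in that region.

By $(*)$, $\cF$ is isomorphic to the pull-back of $\cF'$ on all of $\{1-\varepsilon<\rho<1\}$. This pull-back is invariant under the deck transformation $\sigma_0$. Using $(*)$ again, $\sigma_0^*\cF\cong\cF$ on $\{0<\rho<1\}$. Since also $\sigma_\tau^*\cF\cong\cF$, and $\sigma_\tau=\tau\circ\sigma_0$, the claim follows.
\end{proof}

Next we differentiate this invariance. Fix $t_0$ and put $Q=[t_0-1,t_0+1]\times[0,\delta]$ and $W=P\times Q$. Choose an interior point $q_0\in Q$, and write $|u|_0=\|u(\cdot,q_0)\|_{L^2(P)}$.

\begin{lemma}\label{regular}
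Let $u$ be a smooth vector valued solution, in the interior of $W$, of
$$\bZ_ju=B_ju+f_j\qquad(1\le j\le4),$$
where $B_j,f_j$ are smooth on $W$. Then $u$ is smooth on $W$. For each $k$ there are $C,l$ with
$$\|u\|_{C^k(W)}\le C\big(|u|_0+\|f\|_{C^l(W)}\big),$$
uniformly for $B_j$ in a bounded subset of $C^\infty(W)$.
\end{lemma}

\begin{proof}
On each slice $P\times\{q\}$, estimate \eqref{slice} bounds $\|u\|_{H^k(P)}$ by $C(\|u\|_{L^2(P)}+\|f\|_{C^k})$. The last two equations therefore give
$$\|\pa_tu\|_{L^2(P)}+\|\pa_\rho u\|_{L^2(P)}\le C\big(\|u\|_{L^2(P)}+\|f\|_{C^1}\big).$$
Gronwall's inequality along segments from $q_0$ bounds $\|u\|_{L^2(P)}$ on all interior slices. Then \eqref{slice} bounds all derivatives along $P$, and the equations bound the remaining ones.
\end{proof}

\begin{proposition}\label{symmetry}
For each unit vector $v\in\mathfrak g_\tau$ there is a smooth endomorphism $\beta$ of $F$ over $W$ such that $\mathcal T=\hat p\,(v\cdot\pa_x)+\beta$ commutes with $D_1,\dots,D_4$.
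\end{proposition}

\begin{proof}
We omit the hats. For $g\in\T$ write $p^g=g^*p$ and $A^g=g^*A$. Let $K_g$ be the space of holomorphic homomorphisms $g^*F\to F$ over the interior of $W$. These are the matrix functions satisfying
$$\Phi=p\Phi p^g,\qquad \bZ_j\Phi=B_j^g\Phi:=(\bZ_jp-A_j)\Phi+\Phi(\bZ_jp^g+A^g_j).$$
By Lemma \ref{regular} and Ascoli's theorem, $|\cdot|_0$ is a norm on $K_g$ with compact unit ball. So $K_g$ is finite dimensional. By Proposition \ref{invariant}, $\dim K_g=\dim K_0$ for $g\in\Z\tau$. Let $\Pi$ be the orthogonal projection onto $K_0$ for the inner product of $|\cdot|_0$. Note that $p\in K_0$.

As $\Z\tau$ is dense in $G_\tau$, there are nonzero $g_\nu\in\Z\tau$ with $g_\nu\to0$ and $g_\nu/|g_\nu|\to v$. For large $\nu$, the map $\Pi:K_{g_\nu}\to K_0$ is injective. Otherwise, by Lemma \ref{regular}, normalized elements of its kernel would subconverge to a nonzero element of $K_0$ killed by $\Pi$. The map is therefore bijective, and there is $\Phi_\nu=p+u_\nu\in K_{g_\nu}$ with $\Pi u_\nu=0$. We have
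$$\bZ_ju_\nu-B_j^{g_\nu}u_\nu=(B_j^{g_\nu}-B_j^0)p,\qquad u_\nu-pu_\nu p^{g_\nu}=p(p^{g_\nu}-p).$$
Both right sides are $O(|g_\nu|)$ in $C^\infty(W)$. If $|u_\nu|_0/|g_\nu|$ were unbounded, a subsequence of $u_\nu/|u_\nu|_0$ would again converge to a nonzero element of $K_0$ killed by $\Pi$. Hence, by Lemma \ref{regular}, a subsequence of $u_\nu/|g_\nu|$ converges in $C^\infty(W)$, to $\beta$ say.

The operators $f\mapsto\Phi_\nu\,g_\nu^*f$ on sections of $F$ commute with all $D_j$. So does
$$\mathcal Tf=\lim\frac{\Phi_\nu\,g_\nu^*f-f}{|g_\nu|}=p\,(v\cdot\pa_x)f+\beta f .\qedhere$$
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{positive}]
By the result of \cite{BH} recalled in Section 2, it suffices to show that the space $\mathcal B$ of exact $(0,2)$-forms on $M$ is closed.

(a) We adapt the Kohn--Rossi extension argument \cite[Chapter V]{FK}. Condition $Z(2)$ holds on $\overline\Omega$. So $H^{0,2}(\overline\Omega)$ is finite dimensional, and the Neumann operator $\mathcal N$ on $(4,2)$-forms exists and preserves smoothness up to the boundary. On $(4,1)$-forms, $I-\opa^*\mathcal N\opa$ is the orthogonal projection onto $\ker\opa$. See \cite[Chapter III]{FK}.

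Let $f\in\overline{\mathcal B}$, and let $\tilde f$ be a smooth extension to $\overline\Omega$. Define a smooth $(4,1)$-form $G$ by $(\alpha,G)=\int_\Omega\alpha\wedge\opa\tilde f$. For smooth $\opa$-closed $\alpha$ this integral is $\pm\int_M\alpha\wedge f$, which vanishes because $f$ is a limit of exact forms. The projection of $G$ onto $\ker\opa$ is smooth, and hence zero. So $G=\opa^*H$ with $H=\mathcal N\opa G$ smooth.

Define a $(0,2)$-form $v$ by $(\beta,H)=\int_\Omega\beta\wedge v$ for all $(4,2)$-forms $\beta$. Then
$$\int_\Omega\alpha\wedge\opa\tilde f=\int_\Omega\opa\alpha\wedge v\qquad\text{for all smooth $(4,1)$-forms $\alpha$ on $\overline\Omega$.}$$
By Stokes' theorem, $\opa v=\opa\tilde f$ and the tangential part of $v$ vanishes. Thus $\tilde f-v$ is a closed extension of $f$. It follows that $\overline{\mathcal B}/\mathcal B$ lies in the image of $H^{0,2}(\overline\Omega)$ and is finite dimensional. A continuous linear map of Fr\'echet spaces whose range has finite codimension has closed range. So $\mathcal B=\overline{\mathcal B}$.

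(b) Let $Y\supset M$ be the K\"ahler manifold, which we may take connected. The Levi signature $(2,1)$ co-orients $M$. Suppose that $M$ does not separate $Y$. Then its dual class in $H^1(Y,\R)$ is nonzero, and vanishes on a tubular neighborhood of $M$. By Hodge theory it is represented by $\operatorname{Re}\alpha$, for a closed holomorphic $1$-form $\alpha\ne0$. Near $M$ write $\operatorname{Re}\alpha=du$.

At a maximum point of $u|_M$, choose a local primitive $f$ of $\alpha$ with $\operatorname{Re}f=u$. The maximum principle on pseudoconcave $CR$ manifolds \cite[Corollary 1.2]{HN}, applied to $e^f$, shows that $f$ is constant on $M$ near that point. Hence $\alpha=0$, a contradiction. So $M$ separates $Y$, and one of the two sides satisfies (a).

(c) Hill and Nacinovich \cite{HN} proved that a compact connected pseudoconcave $CR$ submanifold of $\C\mathbb P^N$ has a generic $CR$ embedding into the regular part of an irreducible projective variety. Resolving the singularities reduces us to (b).
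\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
Part (i) was noted in Section 3. Part (iii) follows from Proposition \ref{nonexact} and \eqref{La}. Since $M_0$ bounds $P\times\{|s|\le1\}$, part (iv) follows from \eqref{levi}, Theorem \ref{positive}(a) and Proposition \ref{nonH}.

For (ii), let $E$ be a $CR$ vector bundle and $(y_0,t_0)\notin\Sigma_\tau$. Choose a unit vector $v\in\mathfrak g_\tau$ with $v\cdot\gamma(t_0)\ne0$. Restrict the operator $\mathcal T$ of Proposition \ref{symmetry} to $\rho=0$. We use it to extend $E$ in the direction $v$, as is customary with a transversal $CR$ symmetry.

The formula $s=\gamma(t)+\eta v$ defines a local diffeomorphism from $\widetilde M\times\R_\eta$ to $X$ near $(y_0,t_0,0)$. The induced $(0,1)$ fields are spanned by the fields $\bZ_1,\bZ_2,\bZ_3$ of $\widetilde M$ and by $\pa_\eta-iv\cdot\pa_x$. On the pull-back of $E$ to $\widetilde M\times\R$, the operators
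$$D_1,\quad D_2,\quad D_3,\quad \pa_\eta-i\mathcal T$$
commute, and so define an integrable $\opa$-operator. The Koszul--Malgrange theorem gives a holomorphic frame near $(y_0,t_0,0)$. Its restriction to $\eta=0$ is a $CR$ frame of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $M=M_\tau$ with $\tau=(\sqrt2,\sqrt3)$. By Kronecker's theorem $G_\tau=\T$, so $\Sigma_\tau$ is empty. Apply parts (ii) and (iv) of Theorem \ref{family}, and Proposition \ref{H1}.
\end{proof}

\noindent\emph{Remark.} The substitution $x\mapsto x-t\tau/2\pi$ realizes all the $M_\tau$ on $P\times S^1$; it changes only $\bZ_3$, by the term $-\frac{\tau}{2\pi}\cdot\pa_x$. Parameters with $\dim G_\tau=0$ and with $\dim G_\tau=2$ are both dense. So for $n=3$, neither property (N) nor its negation is stable under small deformations, and no local $CR$ invariant decides between them. Nonzero $\tau$ of finite order show that $H^{0,2}$ need not be Hausdorff when (N) holds. We do not know an intrinsic characterization of property (N) in this dimension.

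\begin{thebibliography}{AFN}
\bibitem[AFN]{AFN} A. Andreotti, G. Fredricks, M. Nacinovich, \emph{On the absence of Poincar\'e lemma in tangential Cauchy--Riemann complexes}, Ann. Scuola Norm. Sup. Pisa (4) 8 (1981), 365--404.
\bibitem[Ba]{Ba} D. E. Barrett, \emph{A remark on the global embedding problem for three-dimensional CR manifolds}, Proc. Amer. Math. Soc. 102 (1988), 888--892.
\bibitem[BH]{BH} J. Brinkschulte, C. D. Hill, \emph{Non locally trivializable CR line bundles over compact Lorentzian CR manifolds}, arXiv:1706.05346.
\bibitem[FK]{FK} G. B. Folland, J. J. Kohn, \emph{The Neumann problem for the Cauchy--Riemann complex}, Ann. of Math. Studies 75, Princeton, 1972.
\bibitem[FS]{FS} G. B. Folland, E. M. Stein, \emph{Estimates for the $\opa_b$ complex and analysis on the Heisenberg group}, Comm. Pure Appl. Math. 27 (1974), 429--522.
\bibitem[HN]{HN} C. D. Hill, M. Nacinovich, \emph{Fields of CR meromorphic functions}, Rend. Sem. Mat. Univ. Padova 111 (2004); arXiv:0710.5166.
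\bibitem[HT]{HT} P. T. Ho, Y. Takeuchi, \emph{Non-embeddable torus and CR Paneitz operator}, arXiv:2606.24508.
\bibitem[RS]{RS} L. P. Rothschild, E. M. Stein, \emph{Hypoelliptic differential operators and nilpotent groups}, Acta Math. 137 (1976), 247--320.
\bibitem[Si]{Si} Y.-T. Siu, \emph{A Hartogs type extension theorem for coherent analytic sheaves}, Ann. of Math. (2) 93 (1971), 166--188. See also \emph{Techniques of extension of analytic objects}, Marcel Dekker, 1974.
\bibitem[W]{W} S. M. Webster, \emph{The integrability problem for CR vector bundles}, Proc. Sympos. Pure Math. 52, Part 3 (1991), 355--368.
\end{thebibliography}

\end{document}
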